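\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\emptyset\varnothing
\DeclareMathOperator{\lk}{lk}

\title{A short proof that the Nevo--Santos--Wilson spheres are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yang proved that the odd-dimensional spheres obtained by Nevo, Santos, and Wilson from a join of paths are shellable, and deduced that the number of shellable $D$-spheres with $N$ vertices is $2^{\Theta(N^{\lceil D/2\rceil})}$ for $D\ge 3$. We give a short proof of this theorem. Each of the spheres arises by coning off a sequence of holes, and we shell it one hole at a time. This reduces the theorem to a simple induction showing that the lower half of the boundary of a hole is shellable.
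\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of Yang's theorem \cite{Yang} that the spheres of \cite[Construction 3]{Nevo} are shellable.

In a fixed dimension there are at most $2^{O(N\log N)}$ combinatorial types of simplicial polytopes with $N$ vertices \cite{Goodman, Alon}. Simplicial spheres are far more numerous. Kalai \cite{Kalai} built $2^{\Omega(N^{\lfloor D/2\rfloor})}$ spheres of dimension $D$, and Pfeifle and Ziegler \cite{Pfeifle} built $2^{\Omega(N^{5/4})}$ of dimension three. For every odd $D\ge3$, Nevo, Santos, and Wilson \cite{Nevo} raised the count to $2^{\Omega(N^{\lceil D/2\rceil})}$.

Boundaries of polytopes are shellable \cite{Mani}, and Lee \cite{Lee} showed that Kalai's spheres share this property. Nevo, Santos, and Wilson asked whether theirs do too. The following answer is the theorem that we reprove.

\begin{theorem}[Yang \cite{Yang}]\label{thm:main}
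For all $d\ge2$ and $n\ge3$, every $(2d-1)$-sphere that {\rm\cite[Construction 3]{Nevo}} produces from the join of $d$ paths on $n$ vertices is shellable.
\end{theorem}

Write $s_{\rm shell}(D,N)$ for the number of combinatorial types of shellable $D$-spheres with $N$ vertices. Yang combined the theorem with results of Kalai, Lee, Benedetti and Ziegler \cite{Benedetti}, and Stanley \cite{Stanley} to find the growth rate of this number.

\begin{corollary}[Yang \cite{Yang}]\label{cor:main}
For each fixed $D\ge3$, we have $s_{\rm shell}(D,N)=2^{\Theta(N^{\lceil D/2\rceil})}$.
\end{corollary}

The proof in \cite{Yang} first shells the ball that remains when one vertex is deleted from the sphere. It sweeps along one of the paths and so meets many of the modified regions at once. This calls for case distinctions according to the triangulations chosen, a recursively defined auxiliary order, and a separate shelling of the boundary of the ball. We do not shell this ball. Instead we absorb all the choices into the shapes of the holes and pass through the holes one after another. By symmetry and a standard reversal argument, only the lower half of the boundary of a hole has to be shelled explicitly.

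Several ideas come from earlier work. Induction on the number of paths by slicing into layers is taken from \cite{Yang}. Lemma~\ref{lem:cells} is the analogue for a join of paths of Kalai's shelling of squeezed balls \cite{Kalai}. The division of a boundary into lower and upper facets appears in Lee's shelling of squeezed spheres \cite{Lee}. The boundaries of our holes resemble the relative squeezed spheres of Novik and Zheng \cite{NovikZheng}, which Grisales G\'omez \cite{Grisales} recently shelled, lower facets first, by combining Lee's order with the reversal of shellings. We do not use the results of these papers to prove Theorem~\ref{thm:main}. From \cite{Nevo} we need only the construction and the fact that it yields spheres.

Section~\ref{sec:prelim} recalls two general facts about shellings and restates the construction in terms of holes. Section~\ref{sec:slab} shells the two halves of the boundary of a hole. Section~\ref{sec:sphere} proves Theorem~\ref{thm:main} and ends with the derivation of Corollary~\ref{cor:main}.

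\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We use the usual notions of facet, ridge, link, and join for simplicial complexes; see \cite[Chapter 8]{Ziegler}. We identify a face with the simplex it generates, omit braces around single vertices, and write $[m]=\{1,\dots,m\}$.

\begin{definition}\label{def:shelling}
A finite set $F$ can be \emph{attached} to a complex $X$ with \emph{restriction} $R\subseteq F$ if the subsets of $F$ that are not in $X$ are exactly those containing $R$. Equivalently,
\[
R\notin X\qquad\text{and}\qquad F\setminus x\in X\ \text{ for every }x\in R.
\]
A \emph{shelling} of a pure complex is an order of its facets in which each can be attached to the complex generated by its predecessors. (The first facet is attached to the void complex, with $R=\emptyset$.)
\end{definition}

This is equivalent to the other standard definitions. A shelling induces a shelling of every link and of the cone over the complex, and the reduced homology of a shellable complex vanishes below the top dimension. The next two lemmas are also well known, and we include their proofs.

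\begin{lemma}[Coning]\label{lem:cone}
Let $\tau_1,\dots,\tau_r$ be a shelling of $Y$. Let $X$ be a complex such that $X\cap Y$ is generated by $\tau_1,\dots,\tau_p$ for some $p\ge1$, and let $v$ be a vertex in neither $X$ nor $Y$. Then $v\cup\tau_1,\dots,v\cup\tau_r$ can be attached to $X$ in this order.
\end{lemma}

\begin{proof}
Let $R_t$ be the restriction of $\tau_t$ in the shelling of $Y$. The new faces of $v\cup\tau_t$ that contain $v$ are the sets $v\cup G$ with $R_t\subseteq G\subseteq\tau_t$. If $t\le p$, there are no other new faces, and the restriction is $v\cup R_t$. If $t>p$, the other new faces are these sets $G$ themselves, and the restriction is $R_t$.
\end{proof}

\begin{lemma}[Reversal]\label{lem:reverse}
Let $\Sigma$ be a simplicial sphere or the link of a vertex in one. Divide its facets into two nonempty classes, generating complexes $X$ and $Y$. If $F_1,\dots,F_r$ is a shelling of $Y$, then $F_r,\dots,F_1$ can be attached to $X$ in this order.
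\end{lemma}

\begin{proof}
Every link in $\Sigma$ has the mod $2$ homology of a sphere of its own dimension \cite[\S63]{Munkres}. In particular, each ridge lies in exactly two facets, and the only nonzero top-dimensional mod $2$ cycle of a link is the sum of all its facets.

Let $R_t$ be the restriction of $F_t$ in the shelling of $Y$. We show that $G=F_t\setminus R_t$ is its restriction in the reverse order. For $x\in G$, the ridge $F_t\setminus x$ contains $R_t$, so it lies in none of $F_1,\dots,F_{t-1}$. Its second facet is therefore in $X$ or among $F_{t+1},\dots,F_r$, as required.

It remains to see that every facet of $\Sigma$ containing $G$ is among $F_1,\dots,F_t$. This is clear for $t=1$, where $G=F_1$. For $t>1$, the sets $F_s\setminus G$ with $s\le t$ and $G\subseteq F_s$ form a shelling of a subcomplex of $\lk_\Sigma G$, and the last of them, $R_t$, is attached along its whole boundary. This subcomplex thus carries a nonzero top-dimensional cycle, so it is the whole link.
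\end{proof}

\subsection{The Nevo--Santos--Wilson spheres}\label{subsec:nsw}

Consider the join of $d$ paths, the $\ell$-th of which has vertices $1^\ell,\dots,n^\ell$. Its facets are
\[
\sigma_i=\bigcup_{\ell=1}^d\{i_\ell^{\,\ell},(i_\ell+1)^\ell\},\qquad i=(i_1,\dots,i_d)\in Q:=[n-1]^d.
\]
We refer to both $i$ and $\sigma_i$ as a \emph{cell}, and call $|i|=i_1+\dots+i_d$ its \emph{level}. We order $Q$ coordinatewise and write $e_\ell$ for the $\ell$-th unit vector. The \emph{lower} and \emph{upper ridges} of a cell are
\[
\sigma_i^{-\ell}=\sigma_i\setminus(i_\ell+1)^\ell\qquad\text{and}\qquad\sigma_i^{+\ell}=\sigma_i\setminus i_\ell^{\,\ell}.
\]
The only coincidences among them are $\sigma_i^{+\ell}=\sigma_{i+e_\ell}^{-\ell}$.

For $H\subseteq Q$, let $\langle H\rangle$ be the complex generated by the cells of $H$, and let $\partial H$ be generated by the ridges that lie in exactly one cell of $H$. The facets of $\partial H$ are partitioned between the \emph{lower} and \emph{upper boundaries}:
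\begin{align*}
\partial^-H&\ \text{ is generated by the }\sigma_i^{-\ell}\text{ with }i\in H,\ i-e_\ell\notin H,\\
\partial^+H&\ \text{ is generated by the }\sigma_i^{+\ell}\text{ with }i\in H,\ i+e_\ell\notin H.
\end{align*}
Here $i\pm e_\ell$ may lie outside $Q$.

We now recall \cite[Construction 3]{Nevo}, following the account in \cite{Yang}. Let $d\ge2$, $n\ge3$, and $K=\lceil d(n-1)/(d+2)\rceil$. For $k\in[K]$ put
\[
B_k=\{i\in Q:(k-1)(d+2)\le|i|\le k(d+2)-1\}.
\]
Let $L_k$ and $U_k$ be the sets of cells of levels $(k-1)(d+2)$ and $k(d+2)-1$, respectively. For $i\in L_k\cup U_k$, put $F_i=\{x\in\sigma_i:\sigma_i\setminus x\in\partial B_k\}$ and $G_i=\sigma_i\setminus F_i$. Take a new vertex $o_k$ and choose, independently for each such $i$, one of the complexes
\[
T_{i,1}=F_i*\partial(G_i*o_k),\qquad T_{i,2}=\partial F_i*(G_i*o_k).
\]
Let $\widetilde{B_k}$ be the union of the chosen complexes and of the simplices $o_k\cup\tau$, where $\tau$ runs over the facets of $\partial B_k$ that lie in no cell of $L_k\cup U_k$. Nevo, Santos, and Wilson show that $\widetilde{B_k}$ is a ball with boundary $\partial B_k$ and that, with $A=B_1\cup\dots\cup B_K$ and one more new vertex $o$, the complex
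\[
S=\widetilde{B_1}\cup\dots\cup\widetilde{B_K}\cup(o*\partial A)
\]
is a simplicial $(2d-1)$-sphere. These are the spheres of Theorem~\ref{thm:main}.\footnote{We have $A=Q$ unless $d+2$ divides $d(n-1)$, in which case $A$ omits the top cell, as in \cite{Yang}. If one prefers to leave that cell in place, put $A=Q$ and list it in Section~\ref{sec:sphere} as a final kept cell. The proof is unchanged.}

Say that a cell $i\in L_k\cup U_k$ is \emph{kept} if $T_{i,1}$ was chosen. The cells of $B_k$ that are not kept form the \emph{hole} $H_k$. It is nonempty, since $B_k$ has cells outside $L_k\cup U_k$.

\begin{lemma}\label{lem:holes}
The facets of $\widetilde{B_k}$ are the kept cells of $B_k$ and the facets of $o_k*\partial H_k$.
\end{lemma}

\begin{proof}
The facets of $T_{i,2}$ are the cones over the ridges of $\sigma_i$ that lie in $\partial B_k$. The facets of $T_{i,1}$ are $\sigma_i$ and the cones over its other ridges. Thus a ridge in just one cell of $B_k$ is coned if and only if that cell is not kept. A ridge in two cells of $B_k$ is coned if and only if one of them is kept, and they cannot both be kept because their levels are consecutive. So the coned ridges are those that lie in exactly one cell of $H_k$.
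\end{proof}

The two triangulations play no further role.

\section{The shellability of $\partial^-H$ and $\partial^+H$}\label{sec:slab}

\subsection{Slabs}

\begin{definition}
A set $H\subseteq Q$ is a \emph{slab} if there are integers $a$ and $b\ge a+2$ such that
\[
\{i\in Q:a<|i|<b\}\ \subseteq\ H\ \subseteq\ \{i\in Q:a\le|i|\le b\}.
\]
\end{definition}

The holes $H_k$ and the set $A$ are slabs. Every slab $H$ is \emph{convex}: if $i\le i'\le i''$ and $i,i''\in H$, then $i'\in H$. For a cell $i$, put $R_i=\{(i_\ell+1)^\ell:\ell\in[d]\}$. Then
\begin{equation}\label{eq:above}
R_i\subseteq\sigma_{i'}\quad\text{implies}\quad i\le i'.
\end{equation}

\begin{lemma}\label{lem:cells}
If $H\subseteq Q$ is convex, its cells can be attached to $\partial^-H$ in order of increasing level, with restrictions $R_i$. In particular, a face of $\langle H\rangle$ lies outside $\partial^-H$ if and only if it contains $R_i$ for some $i\in H$.
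\end{lemma}

\begin{proof}
Let $i\in H$. Deleting a vertex of $R_i$ from $\sigma_i$ gives a ridge $\sigma_i^{-\ell}$, which lies in $\partial^-H$ or in the earlier cell $i-e_\ell$. By \eqref{eq:above}, no earlier cell contains $R_i$. Finally, suppose $R_i\subseteq\sigma_{i'}^{-\ell}$ with $i'\in H$. Then $i\le i'-e_\ell\le i'$, so $i'-e_\ell\in H$ by convexity, and $\sigma_{i'}^{-\ell}$ is not a facet of $\partial^-H$. Hence $R_i\notin\partial^-H$.
\end{proof}

\subsection{The shelling}

\begin{proposition}\label{prop:slab}
Let $d\ge1$ and let $H\subseteq[n-1]^d$ be a nonempty slab. Then $\partial^-H$ and $\partial^+H$ are shellable.
\end{proposition}

\begin{proof}
Reversing all the paths sends slabs to slabs and exchanges lower and upper boundaries, so it suffices to treat $\partial^-H$. We use induction on $d$. For $d=1$, the complex $\partial^-H$ is a single vertex.

Let $d\ge2$, and put $v_j=j^1$. Write cells as $(j,i)$, where $i=(i_2,\dots,i_d)$ is a cell of the join of the last $d-1$ paths. Each layer $H(j)=\{i:(j,i)\in H\}$ is a slab, and $H(0)=\emptyset$. The facets of $\partial^-H$ fall into the groups
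\[
V_j=\{v_j\cup\sigma_i:i\in H(j)\setminus H(j-1)\},\qquad
E_j=\{\text{facets of }\{v_j,v_{j+1}\}*\partial^-H(j)\},
\]
for $j\in[n-1]$. We attach them in the order
\[
E_1,\ V_1;\quad V_2,\ E_2;\quad V_3,\ E_3;\quad\dots;\quad V_{n-1},\ E_{n-1},
\]
skipping any empty groups.

\medskip\noindent
\emph{Step 1: $E_1$ and $V_1$.} By induction $\partial^-H(1)$ is shellable, and taking cones twice gives a shelling order for $E_1$. By Lemma~\ref{lem:cells} applied to $H(1)$, the facets $v_1\cup\sigma_i$ of $V_1$ can then be attached in order of increasing level, with restrictions $R_i$.

\medskip\noindent
\emph{Step 2: $V_j$ for $j\ge2$.} Take these facets in order of \emph{decreasing} level. We claim that $v_j\cup\sigma_i$ has restriction
\[
R=\{i_\ell^{\,\ell}:2\le\ell\le d,\ i_\ell<n-1\}.
\]

Suppose that an earlier facet contains $R$. That facet lies in a cell $(j',i')\in H$ for which either $j'<j$, or else $j'=j$, $i'\ne i$, and $|i'|\ge|i|$. Since $R\subseteq\sigma_{i'}$, we have $i'\le i$, which excludes the second case. In the first case $(j',i')\le(j-1,i)\le(j,i)$, and convexity contradicts $i\notin H(j-1)$. So $R$ is a new face.

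Now let $i_\ell<n-1$ and $i'=i+e_\ell$. Deleting $i_\ell^{\,\ell}$ from our facet leaves $v_j\cup\sigma_{i'}^{-\ell}$, and we must find this set in an earlier facet. If $i'\in H(j-1)$, then $\sigma_{i'}^{-\ell}\in\partial^-H(j-1)$ because $i\notin H(j-1)$, so a facet of $E_{j-1}$ will do. Otherwise, the cells $(j,i)\in H$ and $(j-1,i')\notin H$ have the same level, which must be $a$ or $b$. It is not $b$, since $(j-1,i)\notin H$ cannot have level $b-1$. Hence $(j,i')$ has level $a+1$ and belongs to $H$. Then $v_j\cup\sigma_{i'}$ is an earlier facet of $V_j$.

\medskip\noindent
\emph{Step 3: $E_j$ for $j\ge2$.} These are the facets of $v_{j+1}*Y$, where $Y=v_j*\partial^-H(j)$ is shellable by induction and $v_{j+1}$ has not yet appeared. By Lemma~\ref{lem:cone}, it suffices to check that all of $Y$ is already present. Let $\sigma_i^{-\ell}$ be a facet of $\partial^-H(j)$, so that $i\in H(j)$ and $i-e_\ell\notin H(j)$. If $i\notin H(j-1)$, then $v_j\cup\sigma_i^{-\ell}$ lies in a facet of $V_j$. If $i\in H(j-1)$, then $i-e_\ell\notin H(j-1)$ by convexity, because
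\[
(j-1,i-e_\ell)\le(j,i-e_\ell)\le(j,i).
\]
In that case $v_j\cup\sigma_i^{-\ell}$ lies in a facet of $E_{j-1}$.
\end{proof}

\begin{example}
Let $d=2$, $n=4$, and $H=B_2$, with layers $\{3\}$, $\{2,3\}$, and $\{1,2,3\}$. Call the vertices of the second path $w_1,\dots,w_4$. Each of the six groups has one facet, and the shelling of $\partial^-H$ is
\[
v_1v_2w_3,\quad v_1w_3w_4;\qquad v_2w_2w_3,\quad v_2v_3w_2;\qquad v_3w_1w_2,\quad v_3v_4w_1.
\]
\end{example}

\section{The shellability of the sphere $S$}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition $A$ into \emph{blocks}: the holes, and the kept cells as singletons. Every block is convex. For $k=1,\dots,K$ in turn, list the kept cells of $L_k$, then the hole $H_k$, then the kept cells of $U_k$. Levels never decrease from one block to the next, so
\begin{equation}\label{eq:ideal}
\text{if $i'\le i$, then the block of $i'$ is no later than the block of $i$.}
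\end{equation}
Put $\widetilde H=\sigma_i$ if the block $H$ is a kept cell $\{i\}$, and $\widetilde H=o_k*\partial H_k$ if $H=H_k$. By Lemma~\ref{lem:holes}, the facets of $S$ are partitioned among
\[
o*\partial^-A,\qquad\text{the complexes }\widetilde H\text{ in the order listed},\qquad o*\partial^+A.
\]
We attach these pieces in this order. The first is shellable by Proposition~\ref{prop:slab}.

Let $H$ be a block, and let $X$ be the union of the pieces before $\widetilde H$. We claim that
\begin{equation}\label{eq:meet}
X\cap\langle H\rangle=\partial^-H.
\end{equation}
Consider a facet $\sigma_i^{-\ell}$ of $\partial^-H$. If $i_\ell=1$, it lies in $\partial^-A$. Otherwise $i-e_\ell$ belongs to an earlier block $H'$ by \eqref{eq:ideal}, and the facet lies in $\partial^+H'\subseteq\widetilde{H'}$. Thus $\partial^-H\subseteq X$. Conversely, a face of $\langle H\rangle$ outside $\partial^-H$ contains $R_i$ for some $i\in H$, by Lemma~\ref{lem:cells}. The same lemma applied to $A$ gives $R_i\notin\partial^-A$. By \eqref{eq:above} and \eqref{eq:ideal}, no cell of an earlier block contains $R_i$. So $R_i\notin X$, and \eqref{eq:meet} follows.

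If $H=\{i\}$ is a kept cell, then \eqref{eq:meet} says that $\sigma_i$ can be attached to $X$ with restriction $R_i$. If $H=H_k$ is a hole, then $\partial H$ is the link of $o_k$ in $S$. By Proposition~\ref{prop:slab} and Lemma~\ref{lem:reverse}, a shelling of $\partial^-H$ followed by a reversed shelling of $\partial^+H$ is a shelling of $\partial H$. Since $X\cap\partial H=\partial^-H$ and $o_k\notin X$, Lemma~\ref{lem:cone} attaches the facets of $o_k*\partial H$ to $X$.

After the last block, only $o*\partial^+A$ remains. It is shellable by Proposition~\ref{prop:slab}, so Lemma~\ref{lem:reverse} with $\Sigma=S$ completes the shelling.
\end{proof}

For completeness, we recall how the enumeration follows, as in \cite{Yang}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A $D$-sphere with $N$ vertices has $O(N^{\lceil D/2\rceil})$ facets \cite{Stanley}. Shellable spheres are locally constructible, and there are at most $2^{D^2M}$ types of locally constructible $D$-spheres with $M$ facets \cite{Benedetti}. Summing over $M$ gives the upper bound.

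For even $D$, the lower bound is given by Kalai's $2^{\Omega(N^{D/2})}$ spheres \cite{Kalai}, which are shellable \cite{Lee}. For $D=2d-1$, take the largest $n$ with $dn+K+1\le N$, so that $n=\Theta(N)$. The sets $L_k\cup U_k$ contain $\Omega(n^d)$ cells in total, and any subset of these cells can be kept. Bring the number of vertices of each resulting sphere up to $N$ by stellar subdivisions of facets containing $o$. This preserves shellability \cite{Provan}. The kept cells are exactly the facets that use only vertices of the paths, so we obtain $2^{\Omega(N^d)}$ distinct labeled shellable spheres. Each combinatorial type accounts for at most $N!=2^{O(N\log N)}$ of them. Since $d\ge2$, there are $2^{\Omega(N^d)}$ types.
\end{proof}

\end{document}
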